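\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newproof{prf}{Proof}

\begin{document}
\begin{frontmatter}

\title{The onset of chaos in the logistic equation with piecewise constant argument of arbitrary deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the logistic equation with the piecewise constant argument $[t+m]$, where $m$ is any integer. For the delay $k=-m\ge1$ we prove Li--Yorke chaos and positive entropy at every growth rate $r\ge\pi/\sqrt k$. Among slowly oscillating solutions the constant $\pi$ is optimal: chaos sets in at
$\pi/\sqrt k-(3\log k)/(8k)-\log(8\sqrt\pi)/(2k)+o(1/k)$, through the breakdown of an invariant circle. Advanced arguments are treated as well. All proofs are analytic.
\end{abstract}
\end{frontmatter}

\section{Introduction}

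Chaos entered population dynamics through scalar maps, above all the logistic map and Ricker's map \cite{mo,may}. Piecewise constant arguments carry this behavior over to continuous time. Liu and Gopalsamy \cite{lg} found Li--Yorke chaos \cite{ly} in the equation
\[
x'(t)=r\,x(t)\{1-a\,x(t)-b\,x([t])\},
\]
where $[\cdot]$ is the integer part. Akhmet, Alt{\i}ntan and Ergen\c{c} \cite{aae} brought in anticipation through the argument $[t+1]$. They reduced their three models to the two maps above. In particular, they inferred chaos for $x'(t)=(a-b\,x([t+1]))\,x(t)$ at $a=-3.15$ from the graph of the third iterate of Ricker's map.

The subject of this paper is the equation
\begin{equation}\label{main}
x'(t)=(a-b\,x([t+m]))\,x(t),\qquad m\in\mathbb Z,\quad ab\neq0 .
\end{equation}
The reduction to a scalar map works only for $m=0$ and $m=1$. For $m=-k\le-1$ and $a=r>0$ one arrives instead at the delayed Ricker equation
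\begin{equation}\label{ricker}
X_{n+1}=X_n\,e^{r(1-X_{n-k})},
\end{equation}
of order $k+1$. Levin and May \cite{lm} showed that its equilibrium loses stability at $r=2\cos\frac{k\pi}{2k+1}\sim\frac{\pi}{2k}$; see \cite{bgk} for global stability when $k=1$. In logarithmic variables, (\ref{ricker}) is the Euler scheme for Hutchinson's equation, which itself has no chaos \cite{ms}. Hyperbolic cycles of delay equations become invariant curves under sufficiently fine discretization \cite{hl}.

The closest work on chaos that we know is by Kennedy \cite{ken}. For certain explicit families of discretized negative feedback equations, he obtains chaos for infinitely many delays and suitable parameters, using return maps conjugate to circle maps. Related age-structured models are treated in \cite{lr}. We know of no proof of chaos in (\ref{ricker}) for all delays, and of no estimate of its onset.

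We prove that (\ref{main}) is chaotic for every integer $m$, on an explicit half-line of values of $a$. For $m=-k\le-1$ this is $r\ge\pi/\sqrt k$ (Theorem \ref{t1}). We then show that, for slowly oscillating solutions and large $k$, the transition to chaos takes place at
\begin{equation}\label{rho}
\rho_k=\frac{\pi}{\sqrt k}-\frac{3\log k}{8k}-\frac{\log(8\sqrt\pi)}{2k},
\end{equation}
up to an error $o(1/k)$ (Theorem \ref{t2}).

The mechanism is as follows. The population passes through outbreaks separated by long periods of scarcity. The size of an outbreak is about $e^{rk}$. It depends on the position of the outbreak relative to the integers, with a relative variation of about $e^{-\pi^2/r}$. Chaos begins when these two factors balance, and there the return map is close to Arnold's circle map.

The outbreak profile $ze^{-z}$ is familiar from Fowler's asymptotics for Hutchinson's equation \cite{fow}. Exponentially small effects of discretization are studied, for ordinary differential equations, in \cite{fs}. The idea of a circle-valued return map appears in \cite{ken}. We also use two standard tools, covering relations \cite{zg} and the graph transform.

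\section{Analysis of the equations}

A solution of (\ref{main}) is a continuous function that satisfies the equation between consecutive integers. We consider solutions with $bx/a>0$, and begin with the delayed case $m=-k\le-1$, $a=r>0$. The function $y=\log(bx/a)$ satisfies
\begin{equation}\label{y}
y'(s)=r\bigl(1-e^{y([s]-k)}\bigr),\qquad y_{n+1}=y_n+r(1-e^{y_{n-k}}),
\end{equation}
where $y_n=y(n)$. It is affine between integers, its slope is less than $r$, and $X_n=e^{y_n}$ solves (\ref{ricker}). The recurrence can be solved for $y_{n-k}$. Hence a solution defined on all of $\mathbb R$, which we call \emph{entire}, is determined by any one of its states $Y_n=(y_{n-k},\dots,y_n)$.

A solution is \emph{slowly oscillating} if some $k+1$ consecutive values $y_n$ are all positive or all negative. Two solutions form a \emph{Li--Yorke pair} if
\[
\liminf_{n\to\infty}|Y_n-\tilde Y_n|=0<\limsup_{n\to\infty}|Y_n-\tilde Y_n| .
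\]
We call the equation \emph{chaotic} if the shift $(y_n)\mapsto(y_{n+1})$ has positive topological entropy on some compact invariant set $\Lambda\subset\mathbb R^{\mathbb Z}$ of entire solutions. By \cite{bgkm}, $\Lambda$ then contains an uncountable set in which any two distinct solutions form a Li--Yorke pair. If $\Lambda$ can be chosen to consist of slowly oscillating solutions, we say that the equation has \emph{slow chaos}.

\subsection{The return map}

Put $\tau=rk$, $p=e^r$, $P=e^\tau$ and
\[
\beta=\frac{r}{(p-1)P},\quad q=\frac1{(p+1)P},\quad \kappa=\frac q\beta,\quad
\varepsilon=P^{-5},\quad\delta=2\tau\varepsilon,\quad\omega=\frac{2\pi}r .
\]
We assume throughout that
\begin{equation}\label{A}
\tau\ge6\qquad\text{or}\qquad r^2k\ge\pi^2 .
\end{equation}
Then $\tau\ge\pi$, and
\[
p\le P,\quad P\le\beta^{-1}\le pP,\quad 2P\le q^{-1}\le2pP,\quad
\kappa\le\min\{\tfrac12,\tfrac1r\},\quad\delta\le\tfrac{q}{500}.
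\]

Let $H$ be the set of nondecreasing $r$-Lipschitz functions $\varphi$ on $[-k-1,0]$ with $\varphi(0)=-5\tau$. It is convex and compact in the supremum norm. For $t\in\mathbb R$ and $\varphi\in H$, let $y$ be the solution on $[t,\infty)$ with history $y(t+\cdot)=\varphi$. Write $\theta=rt$, and define the $r$-periodic function
\[
M(\theta)=r\sum_{n\in\mathbb Z}f(z_n),\qquad
f(z)=\beta^{-1}z(1+qz^2)e^{-z},\qquad z_n=\beta\varepsilon e^{rn-\theta}.
\]

\begin{lem}\label{l1}
There is a first time $t^+\ge t+10k$ with $y(t^+)=-5\tau$, and $\varphi^+=y(t^++\cdot)$ belongs to $H$. The slope of $y$ is at least $r/2$ on $[t,t+5k]$. The set $\{s\in(t,t^+):y(s)<-5\tau\}$ has a component of length at least $6k$ that ends at $t^+$, and its other components have length at most $5k$. Finally, $\theta^+=rt^+$ satisfies
\begin{equation}\label{ret}
\theta^+=\theta+M(\theta)+E(\theta,\varphi),\qquad|E|\le700q .
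\end{equation}
\end{lem}

\begin{prf}
For $s\ge t$ write $y=u-S$, where
\[
u(s)=-5\tau+r(s-t),\qquad S(s)=r\int_t^sX_{[\sigma]-k}\,d\sigma .
\]
Then $S$ is nonnegative and increasing, and $z_n=\beta e^{u_n}$. For integers $n>t$,
\begin{equation}\label{S}
S_n=h_n+r\sum_{t<j\le n-k-1}X_j,\qquad X_j=e^{u_j-S_j}.
\end{equation}
Here $h_n\in[0,\delta]$ is the contribution of the at most $k+1$ indices $j\le t$. Geometric summation gives $r\sum_{j\le t}e^{u_j}\le(r+1)\varepsilon\le\delta$, and
\begin{equation}\label{geo}
r\sum_{j\le n-k-1}e^{u_j}z_j^{\,i}=\frac{(p-1)z_n^{i+1}}{(p^{i+1}-1)P^{i}} .
\end{equation}
The right side of (\ref{geo}) equals $z_n$ for $i=0$, equals $qz_n^2$ for $i=1$, and is at most $\frac43q^2z_n^3$ for $i=2$.

Let $n_*$ be the last integer with $qz_{n_*}\le\frac12$. Since $P^2\le(2q\beta)^{-1}\le P^4$,
\begin{equation}\label{nstar}
u_{n_*}\le4\tau,\qquad t+7k<n_*+1\le t+9k+1 .
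\end{equation}
Also, $z_j\le(p+1)/(2p)<1$ for $j\le n_*-k-1$.

\emph{Step 1: the outbreak.} Put $B_n=r\sum_{t<j\le n-k-1}e^{u_j}(1-e^{-S_j})\ge0$. Then $|S_n-z_n+B_n|\le\delta$, so $S_n\le z_n+\delta$. By (\ref{geo}), $B_n\le qz_n^2+\delta z_n$, and therefore
\begin{equation}\label{low}
S_n\ge z_n-qz_n^2-\delta(1+z_n).
\end{equation}
For $t<j\le n_*-k-1$ it follows that
\[
1-e^{-S_j}\ge z_j-(q+\tfrac12)z_j^2-2\delta .
\]
The right side is negative for $j\le t$, so we may sum it over all $j\le n-k-1$. By (\ref{geo}), for $t<n\le n_*$,
\begin{equation}\label{up}
S_n\le z_n-qz_n^2+q^2z_n^3+\delta(1+2z_n).
\end{equation}
In this range $qz_n^2\le z_n/2$ and $\delta(1+z_n)\le1/500$. Apply the inequalities $1+v\le e^v$ and, for $v\ge0$, $e^v\le1+v+\frac12v^2e^v$ to $X_n=\beta^{-1}z_ne^{-S_n}$. With $z=z_n$, this gives
\begin{equation}\label{prof}
|X_n-f(z)|\le\beta^{-1}ze^{-z/2}\bigl[q^2(z^3+\tfrac12z^4)+2\delta(1+z)\bigr].
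\end{equation}
For $n>n_*$ we have $qz^2>z/2>11$, so $1+qz^2\le\frac12q^2z^4$. Thus $f(z_n)$ itself is bounded by the right side of (\ref{prof}).

The sum of a unimodal function over a grid, times the mesh, is at most its integral plus the mesh times its maximum. Hence
\[
r\sum_nz_n^{i}e^{-z_n/2}\le2^i\Gamma(i)+r(2i/e)^i,\qquad i\ge1.
\]
So $r$ times the sum over $n$ of the right side of (\ref{prof}) is at most
\[
\kappa q(480+412r)+2\delta\beta^{-1}(6+3r)\le652q+14q .
\]
For the last term we used $\delta\beta^{-1}(1+r)\le4\tau P^{-3}\le8\tau P^{-1}q$. Since also $r\sum_{n\le t}f(z_n)\le\delta$, we obtain
\begin{equation}\label{mass}
\Bigl|\,r\sum_{t<n\le n_*}X_n-M(\theta)\Bigr|\le667q .
\end{equation}

\emph{Step 2: the collapse.} We claim that $S_n\ge16\tau$ for $n>n_*$. If $\tau\ge6$, then (\ref{low}) gives
\[
S_n\ge S_{n_*}\ge\tfrac12z_{n_*}-1\ge\tfrac14P-1\ge16\tau .
\]
If $\tau<6$, then (\ref{A}) forces $k\le3$ and $r\ge\pi/\sqrt3$, so $\eta=r/(p-1)<0.355$. Let $j$ be the index with $z_j\in[\eta,p\eta)$. Then $j>t$, and $j\le n_*-k$ because $z_{n_*-k}>\frac12$. The function $ze^{-z}$ takes equal values at $\eta$ and $p\eta$, and $\beta=\eta/P$. Hence
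\[
S_n\ge rX_j\ge r\beta^{-1}\eta e^{-\eta-\delta}=\tau e^{-\eta-\delta}P/k\ge\tau e^{\pi-0.36}\ge16\tau ,
\]
where we used $P/k\ge e^{\pi\sqrt k}/k\ge e^\pi$.

\emph{Step 3: the recovery.} By (\ref{nstar}) and Step 2, $y\le4\tau+2\tau-16\tau=-10\tau$ on $[n_*+1,n_*+k+1]$. From then on the slope lies in $[r(1-\varepsilon),r]$ until $y$ reaches $-5\tau$. By (\ref{nstar}) this happens at the time $t^+$ of the statement, and $t^+\ge n_*+1+6k$. Thus $\varphi^+\in H$, and
\begin{equation}\label{tail}
r\sum_{n_*<j\le t^+}X_j\le r(k+1)\varepsilon+\frac{r\varepsilon}{1-e^{-r/2}}\le2\delta .
\end{equation}
Since $\theta^+-\theta=S(t^+)$, estimate (\ref{ret}) follows from (\ref{S}), (\ref{mass}) and (\ref{tail}).

For $j\le t+4k$ we have $X_j\le e^{-\tau}<\frac12$, which gives the slope bound on $[t,t+5k]$. One component of $\{y<-5\tau\}$ contains $[n_*+1,t^+)$. The others lie in $(t+5k,n_*+1)$, an interval of length at most $4k+1\le5k$. \qed
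\end{prf}

The crossing at $t^+$ is transversal. Therefore $T(\theta,\varphi)=(\theta^+,\varphi^+)$ is a locally Lipschitz map of $\mathbb R\times H$ into itself. It commutes with $\theta\mapsto\theta+r$. Every two-sided orbit of $T$ defines an entire solution. By Lemma \ref{l1}, its return times are exactly the right ends of those components of $\{y<-5\tau\}$ that have length at least $6k$. In particular, the solution determines its return times.

\begin{lem}\label{l2}
There is an absolute constant $C_0$ with the following property. If $r\le1$ and $\tau\ge6$, then $E$ and $\varphi^+$ are Lipschitz with constant $C_0e^{-\tau}$ for the distance $|\Delta\theta|+\|\Delta\varphi\|$.
\end{lem}

\begin{prf}
Move $(\theta,\varphi)$ along a segment at unit speed. A dot denotes the derivative along the segment, which exists almost everywhere. Constants in $O(\cdot)$ are absolute. We have $\delta=O(q^2)$ and $\delta/\beta=O(q)$. Put $\gamma=\dot u=-\dot\theta$. The history is $r$-Lipschitz, so $|\dot h_n|\le2\delta$, and (\ref{S}) gives
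\begin{equation}\label{dS}
\dot S_n=O(\delta)+r\sum_{t<j\le n-k-1}\dot X_j,\qquad\dot X_j=e^{u_j-S_j}(\gamma-\dot S_j).
\end{equation}
By Gronwall's inequality and (\ref{geo}), $1+|\dot S_n|\le(1+2\delta)e^{z_n}$. So $\dot S_j=O(z_j+\delta)$ when $z_j\le1$.

For $n\le n_*$ only such $j$ occur in (\ref{dS}). One substitution gives $\dot S_n=\gamma z_n+O(qz_n^2+\delta(1+z_n))$. Together with (\ref{low}) and (\ref{up}), this shows that
\[
\dot X_j=e^{u_j}\bigl(\gamma(1-2z_j)+O(z_j^2+\delta)\bigr)\qquad\text{when }z_j\le1.
\]
A second substitution gives
\[
\dot S_n=\gamma(z_n-2qz_n^2)+O\bigl(q^2(1+z_n)^3\bigr),\qquad t<n\le n_* .
\]
Now $zf'(z)=\beta^{-1}ze^{-z}(1-z+3qz^2-qz^3)$. Multiplying $\gamma-\dot S_n$ by $X_n$ and using (\ref{prof}), we get
\[
\dot X_n=\gamma z_nf'(z_n)+O\bigl(\beta^{-1}q^2z_n(1+z_n)^5e^{-z_n/2}\bigr).
\]
For $n>n_*$ the term $z_nf'(z_n)$ obeys the same error bound, since $2qz_n>1$. The indices $n\le t$ contribute $O(\delta)$ to $M'(\theta)=-r\sum z_nf'(z_n)$. Consequently,
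\[
r\sum_{t<n\le n_*}\dot X_n=\dot\theta M'(\theta)+O(q),\qquad
r\sum_{t<n\le n_*}|\dot X_n|=O(\beta^{-1}).
\]

By (\ref{dS}) and (\ref{tail}), the maximum $V$ of $|\dot S_n|$ over $n_*<n\le t^+$ satisfies $V\le O(\beta^{-1})+2\delta(1+V)$. Hence $V=O(\beta^{-1})$, and $r\sum_{n_*<j\le t^+}|\dot X_j|=O(\delta/\beta)=O(q)$.

Differentiate $\theta^+-\theta=S(t^+)$. The motion of the endpoint contributes $O(\varepsilon|\dot\theta^+|)$. Since $M'=O(\beta^{-1})$, we find $\dot\theta^+=O(\beta^{-1})$ and then $\dot E=O(q)$. Finally,
\[
\varphi^+(s)=-5\tau+rs+r\int_{t^++s}^{t^+}X_{[\sigma]-k}\,d\sigma
\]
involves only indices in $(n_*,t^+]$. Thus $\dot\varphi^+(s)=O(\varepsilon|\dot\theta^+|+q)=O(q)$. \qed
\end{prf}

The Poisson summation formula gives the Fourier series of $M$:
\begin{equation}\label{four}
M(\theta)=\sum_{l\in\mathbb Z}M_l\,e^{il\omega(\log(\beta\varepsilon)-\theta)},\qquad
M_l=\beta^{-1}\Gamma(1-il\omega)+\kappa\,\Gamma(3-il\omega).
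\end{equation}
Define
\[
K=K(r,k)=8\pi^2r^{-5/2}(e^r-1)\,e^{rk-\pi^2/r}.
\]
From $|\Gamma(1+i\omega)|^2=\pi\omega/\sinh\pi\omega$ we get
\begin{equation}\label{K}
2\omega\beta^{-1}|\Gamma(1+i\omega)|=K\,(1-e^{-2\pi\omega})^{-1/2}.
\end{equation}

\subsection{Chaos for every delay}

Let $t^{(j)}(t,\varphi)$ and $\varphi^{(j)}(t,\varphi)$ be the time and the history at the $j$th return.

\begin{lem}\label{l3}
Let $j\ge1$, and let $I$ be a compact interval of length $|I|\in(0,1)$. Suppose that, for all $\varphi\in H$, we have $t^{(j)}\le\alpha$ at one end of $I$ and $t^{(j)}\ge\alpha'$ at the other, where $\alpha'-\alpha>2+|I|$. Then the equation has slow chaos. If $j=1$, it also has periodic solutions of every sufficiently large integer minimal period.
\end{lem}

\begin{prf}
Choose an integer $N$ such that $I+N$ and $I+N+1$ lie in $(\alpha,\alpha')$. Fix a sequence $\nu\in\{N,N+1\}^{\mathbb Z}$, and let $\Pi$ be the nearest point projection of $\mathbb R$ onto $I$. Consider the continuous self-map of $(I\times H)^{\mathbb Z}$ whose $i$th component is
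\[
\Bigl(\Pi\bigl(s_i\mp[t^{(j)}(s_i,\varphi_i)-\nu_i-s_{i+1}]\bigr),\ \varphi^{(j)}(s_{i-1},\varphi_{i-1})\Bigr).
\]
We take the minus sign if $t^{(j)}\le\alpha$ holds at the left end of $I$, and the plus sign otherwise. By the Schauder--Tychonoff theorem the map has a fixed point. If $\nu$ is periodic, the fixed point can be taken with the same period, by restricting the map to periodic sequences.

The map moves an endpoint $s_i$ of $I$ strictly inward. So at a fixed point every $s_i$ is interior, and the square brackets vanish. Put $n_0=0$ and $n_{i+1}=n_i+\nu_i$. We obtain an entire solution whose successive $j$th returns occur at the times $n_i+s_i$.

The slope is less than $r$ and these times are less than $N+2$ apart, so $|y+5\tau|\le r(N+2)$. Let $\Lambda$ be the closure of the set of all shifts of these solutions. It is compact and invariant. Each of its elements has $k+1$ consecutive values not exceeding $-5\tau$, so it is slowly oscillating.

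Suppose that two sequences $\nu$ first differ, among nonnegative indices, at the index $i$. The corresponding times $n_{i+1}+s_{i+1}$ then differ by an amount between $1-|I|$ and $2$. By the slope bound of Lemma \ref{l1}, the solutions differ by at least $r(1-|I|)/2$ at the later of these times, and hence at an adjacent integer. So the entropy on $\Lambda$ is at least $(\log2)/(N+1)$.

Let $j=1$. Every integer $n>N(N+1)$ equals $cN+c'(N+1)$ with integers $c,c'\ge1$. Let $\nu$ repeat the word made of $c$ symbols $N$ followed by $c'$ symbols $N+1$. The resulting solution has period $n$. Any period is an integer, since $y$ is nonconstant and has corners only at integers. It permutes the return times and, as $|I|<1$, also the integers $n_i$. Hence $n$ is minimal. \qed
\end{prf}

\begin{thm}\label{t1}
Let $k\ge1$ and $r\ge\pi/\sqrt k$. Then equation (\ref{y}) has slow chaos. In particular, it has positive entropy and is chaotic in the sense of Li and Yorke. It also has periodic solutions of every sufficiently large integer minimal period.
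\end{thm}

\begin{prf}
The first Fourier coefficient of $M(\theta)-M(\theta+r/2)$ has modulus $2|M_1|$. Also,
\[
M_1=\beta^{-1}\Gamma(1-i\omega)\bigl(1+q(1-i\omega)(2-i\omega)\bigr).
\]
By (\ref{K}) there is therefore a $\theta$ with
\[
|M(\theta)-M(\theta+r/2)|\ge2|M_1|\ge\frac{rK}{2\pi}\bigl(1-q(\omega^2+3)\bigr).
\]
Take $I=[\theta/r,\theta/r+\frac12]$ and $j=1$. By (\ref{ret}), Lemma \ref{l3} applies whenever
\begin{equation}\label{crit}
\frac K{2\pi}\bigl(1-q(\omega^2+3)\bigr)>3+\frac{1400q}{r}.
\end{equation}
We check this for $r^2k\ge\pi^2$ in three steps.

First, $rk\ge\pi^2/r$, and the inequality of the means gives
\[
e^r-1\ge\Bigl(r+\frac{r^4}{24}\Bigr)+\Bigl(\frac{r^2}2+\frac{r^3}6\Bigr)\ge0.98\,r^{5/2}.
\]
So $K\ge77$.

Second, $\omega\le2\tau/\pi$ and $\tau\ge\pi$, so
\[
q(\omega^2+3)\le\tfrac12(4\tau^2/\pi^2+3)e^{-\tau}\le\tfrac72e^{-\pi}<0.16 .
\]

Third, $r/q=r(p+1)P$. This is at least $\pi e^{2\pi}>1600$ for $k=1$, and at least $2\pi e^{\pi\sqrt k}/\sqrt k>370$ for $k\ge2$.

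Thus the left side of (\ref{crit}) exceeds $10$, and the right side is less than $7$. \qed
\end{prf}

\subsection{The threshold}

To show that the condition of Theorem \ref{t1} is sharp, we need $T$ to govern every slowly oscillating solution.

\begin{lem}\label{l4}
There is an absolute constant $\tau_1$ with the following property. If $r\le1$ and $\tau\ge\tau_1$, then every slowly oscillating solution satisfies $y(t+\cdot)\in H$ for some $t$.
\end{lem}

\begin{prf}
Let $v=y$ or $v=-y$. Then $v_{n+1}=v_n-rg(v_{n-k})$, where $g(v)=e^v-1$ or $g(v)=1-e^{-v}$. In both cases $g$ is increasing, $g(0)=0$, and $g(v)\ge\frac12\min\{v,1\}$ for $v\ge0$. We take $\tau\ge576$.

Any $k+1$ consecutive positive values of $v$ are eventually followed by a negative value. Indeed, otherwise $v$ decreases to $0$. It also stays positive, since a first zero would be followed by a negative value. But then $v_{n+k}\le v_n-\tau g(v_n)<0$ for large $n$, a contradiction.

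Say that a wave of $v$ starts at $s$ if $v_s>0$ and $v_j\le0$ for $s-k\le j<s$. Then $v$ is nondecreasing on $[s,s+k]$, and we call $\mu=v_{s+k}$ the height of the wave. Let $s'>s+k$ be the next index with $v_{s'}<0$. Then $v$ is nonincreasing on $[s+k,s'+k]$, and a wave of $-v$ starts at $s'$, with height $\mu'=-v_{s'+k}$. So a slowly oscillating solution has an infinite sequence of alternating waves. We claim that
\begin{equation}\label{grow}
\mu'\ge\bigl(\tfrac18\sqrt\tau-1\bigr)\lambda,\qquad\lambda=\min\{\mu,1\}.
\end{equation}
Let $i$ be the last index in $[s+k,s'-1]$ with $v_i\ge\lambda$. Then
\[
\mu'=W-v_{i+1}>W-\lambda,\qquad W=r\sum_{j=i+1-k}^{s'-1}g(v_j),
\]
and all terms of $W$ are nonnegative. Put $\ell=\lceil k/\sqrt\tau\rceil$. Then $r\ell\ge\sqrt\tau$ and $\ell\le2k/\sqrt\tau\le k/2$.

If $v_{i+\ell}\ge\lambda/2$, the indices $i+1,\dots,i+\ell$ give $W\ge r\ell\lambda/4\ge\lambda\sqrt\tau/4$. Otherwise $v_i-v_{i+\ell}>\lambda/2$, so $g(v_j)\ge\lambda/(2r\ell)$ for some $j\in[i-k,i-k+\ell-1]$. The same bound holds at $i$, and by unimodality on all of $[j,i]$. Then $W\ge(k-\ell)\lambda/(2\ell)\ge\lambda\sqrt\tau/8$. This proves (\ref{grow}).

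The factor in (\ref{grow}) is at least $2$. So eventually a wave of $y$, starting at some $s$, has height $\mu\ge\frac18\sqrt\tau-1$. The slope of $y$ is less than $r$, so $y_j\ge\mu-1$ at the $[1/r]+1$ indices ending with $s+k$. Therefore
\[
\mu'=r\sum_{j=s}^{s'-1}(e^{y_j}-1)-\mu\ge e^{\mu-1}-1-\mu\ge8\tau,
\]
provided that $\tau_1$ is large. From the value $-\mu'$ the solution rises monotonically, and it needs at least $3k\ge k+1$ units of time to reach $-5\tau$. At that moment its history lies in $H$. \qed
\end{prf}

\begin{thm}\label{t2}
Let $\rho_k$ be given by (\ref{rho}). There is an absolute constant $\tau_0$ such that, for every $\sigma>0$ and all sufficiently large $k$, the following statements hold.
\begin{enumerate}
\item[(i)] Let $\tau_0/k\le r\le\rho_k-\sigma/k$. Then there is a set $\mathcal C$ of entire solutions, homeomorphic to a circle, on which the shift acts as a homeomorphism. For every slowly oscillating solution $y$ there is $\tilde y\in\mathcal C$ with $y(s)-\tilde y(s)\to0$ as $s\to\infty$. There is no slow chaos, and no two slowly oscillating solutions form a Li--Yorke pair.
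\item[(ii)] Slow chaos occurs for some $r\in[\rho_k,\rho_k+\sigma/k]$.
\item[(iii)] All conclusions of Theorem \ref{t1} hold for every $r\ge\rho_k+2/k$.
\end{enumerate}
Consequently, the infimum of the rates $r\ge\tau_0/k$ with slow chaos is $\rho_k+o(1/k)$.
\end{thm}

\begin{prf}
The function $K$ increases with $r$, because $\partial_r\log K\ge k+\pi^2r^{-2}-\frac32r^{-1}>0$. Substituting (\ref{rho}) in the definition of $K$ gives
\begin{equation}\label{Ks}
K(\rho_k+s/k,k)\to e^{2s}\qquad(k\to\infty),
\end{equation}
uniformly for bounded $s$.

Suppose that $r\to0$ while $K$ stays bounded. By the formula for $|\Gamma(1+il\omega)|$, the terms of (\ref{four}) with $|l|\ge2$, and the terms $\kappa\Gamma(3\mp i\omega)$, are exponentially small in $\omega$. By (\ref{K}) we then have, uniformly in $\theta$,
\begin{equation}\label{arn}
\omega M(\theta)=\Omega+K\sin(\omega\theta+\psi)+o(1),\qquad
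M'(\theta)=K\cos(\omega\theta+\psi)+o(1).
\end{equation}
Here $\Omega=\omega(\beta^{-1}+2\kappa)$, and $\psi$ depends only on $r$ and $k$.

\emph{Proof of (iii).} On the interval $\rho_k+2/k\le r\le\pi/\sqrt k$ we have $K\ge50$ for large $k$, by (\ref{Ks}). Moreover $\tau\sim\pi\sqrt k$, so $q\omega^2\to0$ and $q/r\to0$. Thus (\ref{A}) and (\ref{crit}) hold. Larger $r$ are covered by Theorem \ref{t1}.

\emph{Proof of (ii).} We use the following result of Boyland \cite{boy}. For each $K_0>1$ there is an $\Omega_0$ such that the map
\[
A(\vartheta)=\vartheta+\Omega_0+K_0\sin\vartheta
\]
has two orbits with different rotation numbers. Take $K_0=e^\sigma$. Then there are points with $0<\vartheta_2-\vartheta_1<2\pi$, and a $j\ge1$, such that $|A^j(\vartheta_2)-A^j(\vartheta_1)|>10\pi$.

Let $r$ run over the interval of length $k^{-2}$ that starts at $\rho_k+\sigma/(2k)$. On it $K\to K_0$, while $\omega/\beta\ge P$ and $\partial_r\log(\omega/\beta)\ge k/2$. So $\omega/\beta$ grows by at least $\min P/(2k)$, whereas $0\le2\kappa\omega\le\omega=O(\sqrt k)$. Since $P$ is exponentially large in $\sqrt k$, we can choose $r$ in this interval with $\Omega\equiv\Omega_0\pmod{2\pi}$.

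Use the variable $\vartheta=\omega\theta+\psi=2\pi t+\psi$. By (\ref{ret}), (\ref{arn}) and $\omega q\to0$, the first component of $T$ is $A(\vartheta)+o(1)$ plus a constant multiple of $2\pi$, uniformly in $(\vartheta,\varphi)$. The same then holds for $T^j$ and $A^j$. Hence Lemma \ref{l3} applies to the interval $I$ corresponding to $[\vartheta_1,\vartheta_2]$, with $\alpha'-\alpha>4$.

\emph{Proof of (i).} Put $L=C_0e^{-\tau}$, and choose $\tau_0\ge\max\{6,\tau_1\}$ with $C_0e^{-\tau_0}\le1/40$. For large $k$ we have $r\le1$ and $K\le e^{-\sigma}$. We claim that
\[
1+M'\ge c\quad\text{for some }c\in[10L,1].
\]
If $K\le\frac12$, then by (\ref{arn}) we may take $c=\frac14$. If $K>\frac12$, then $\tau\sim\pi\sqrt k$ and $L\to0$, so we may take $c=(1-e^{-\sigma})/2$.

Call a pair of points of $\mathbb R\times H$ \emph{flat} if $\Delta\theta\neq0$ and $\|\Delta\varphi\|\le|\Delta\theta|$. For a flat pair with $\Delta\theta>0$, Lemma \ref{l2} gives
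\[
\Delta\theta^+\ge(c-2L)\Delta\theta>2L\Delta\theta\ge\|\Delta\varphi^+\| .
\]
So $T$ preserves flat pairs and their order. For any other pair,
\begin{equation}\label{vert}
|\Delta\theta|\le\|\Delta\varphi\|,\qquad\|\Delta\varphi^+\|\le2L\|\Delta\varphi\| .
\end{equation}
In particular, $T$ maps the graph of an $r$-periodic $1$-Lipschitz function $\mathbb R\to H$ onto another such graph.

Take points on the graphs of two such functions $w,\tilde w$ whose images have $\Delta\theta^+=0$. They do not form a flat pair, so $c|\Delta\theta|\le2L\|\Delta\varphi\|$. Hence $\|\Delta\varphi\|\le\|w-\tilde w\|+\frac15\|\Delta\varphi\|$, and $\|\Delta\varphi^+\|\le\frac52L\|w-\tilde w\|\le\frac14\|w-\tilde w\|$. The graph transform is thus a contraction, and there is an invariant graph $G$. On $G$ the map $T$ acts by an increasing homeomorphism $R$ of the $\theta$-axis, with $R(\theta)\ge\theta+10\tau$.

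Let $y^\theta$ be the entire solution defined by the orbit in $G$ through the point over $\theta$, and let $\mathcal C=\{y^\theta:\theta\in\mathbb R\}$. The map $\theta\mapsto y^\theta$ is continuous. Since a solution determines its return times, $y^\theta=y^{\tilde\theta}$ if and only if $\tilde\theta=R^i(\theta)$ for some integer $i$. So $\mathcal C$ is homeomorphic to the circle $\mathbb R/R$. The shift acts on it by $y^\theta\mapsto y^{\theta-r}$, a homeomorphism.

By Lemma \ref{l4}, a slowly oscillating solution is eventually described by the forward orbit of some $\xi\in\mathbb R\times H$. For each $j$ choose $\zeta_j\in G$ such that $T^j\zeta_j$ and $T^j\xi$ have the same first coordinate. None of the pairs $(T^i\zeta_j,T^i\xi)$ with $0\le i\le j$ is flat. By (\ref{vert}), their distances are at most $2(2L)^i\operatorname{diam}H$. The same bound holds for all $i$ if $\zeta_j$ is replaced by a limit point $\zeta$ of the bounded sequence $(\zeta_j)$.

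The return intervals have bounded length. On them the solution depends uniformly continuously on $(\theta,\varphi)$, by periodicity and the compactness of $H$. So the given solution is asymptotic to the element of $\mathcal C$ defined by $\zeta$.

It follows that all recurrent points of a compact invariant set of slowly oscillating solutions lie in $\mathcal C$. A circle homeomorphism has zero entropy, so by the variational principle there is no slow chaos.

A circle homeomorphism also has no Li--Yorke pairs. If it has a periodic point, every orbit is asymptotic to a periodic one. If not, it is semiconjugate to an irrational rotation. Two points whose orbits come arbitrarily close then lie in one fibre, and the iterates of this fibre are disjoint arcs, whose lengths tend to zero. Since every slowly oscillating solution is asymptotic to an element of $\mathcal C$, statement (i) follows. \qed
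\end{prf}

\subsection{Advanced arguments}

Now let $m=k+1\ge1$ and $a=-r<0$. For $s\in(n,n+1)$ we have $[-s+m]=-(n-k)$. Hence $y(s)=\log(b\,x(-s)/a)$ satisfies (\ref{y}). On a compact invariant set of entire solutions, the shift and its inverse have the same entropy. So the chaos of (\ref{y}) yields chaos of (\ref{main}) in \emph{forward} time.

For completeness we include the classical case $k=0$ \cite{mo}. Let $F(X)=Xe^{r(1-X)}$, whose critical point is $c=1/r$. If $r\ge\pi$, then
\[
F^3(c)\le e^rF^2(c)=c\,\exp(3r-1-e^{r-1})\le c .
\]
The preimage $w<c$ of $c$ therefore satisfies $F^3(w)\le w<F(w)<F^2(w)$. By \cite{ly}, $F$ has a point of period three in the invariant interval $[F^2(c),F(c)]$, and points of all other periods. So $F$ has positive entropy there \cite{alm}, as does the shift on its two-sided orbits. Combining this with Theorems \ref{t1} and \ref{t2}, we obtain the following statement.

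\begin{cor}
Let $m\in\mathbb Z$ and $b\ne0$. Suppose that
\[
a\ge\frac{\pi}{\sqrt{\max\{1,-m\}}}\quad\text{if }m\le0,\qquad
a\le-\frac{\pi}{\sqrt{\max\{1,m-1\}}}\quad\text{if }m\ge1 .
\]
Then equation (\ref{main}) has positive entropy, Li--Yorke chaos in forward time, and periodic solutions of every sufficiently large integer minimal period. As $m\to+\infty$, the least $|a|\ge\tau_0/(m-1)$, $a<0$, with slow chaos is $\rho_{m-1}+o(1/m)$, in the sense of an infimum.
\end{cor}

For $m=1$ the condition reads $a\le-\pi$, which includes the value $a=-3.15$ of \cite{aae}.

\section{Conclusion}

The logistic equation with piecewise constant argument is chaotic for every integer deviation, whether delayed or advanced. For a delay $k\ge1$, the single inequality $r^2k\ge\pi^2$ suffices. For large $k$, the equilibrium becomes unstable at a growth rate of order $1/k$, but slow chaos appears only at the much larger rate $\rho_k+o(1/k)$. The transition happens where $K(r,k)$ passes through $1$, that is, where the limiting circle map ceases to be invertible.

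The absence of chaos is proved for slowly oscillating solutions with $rk\ge\tau_0$. We make no claim about rapidly oscillating solutions below the threshold, or about the range $rk<\tau_0$. The chaos obtained is topological, and we do not assert that it attracts a set of initial data of positive measure.

\end{document}
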